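\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\GF}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hardy spaces on tube domains: a short proof]{A short proof of the characterizations of Hardy spaces on tube domains over polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Grafakos, Wang and Wu characterized the holomorphic Hardy space $H^1$ on a tube domain over a polyhedral cone by a non-tangential maximal function, an area function and a $g$-function. We give a short, self-contained proof of their theorem. Both square function estimates are obtained one generator of the cone at a time, by applying Green's formula to the norm of a Hilbert space valued holomorphic function. The bound of the $H^1$ norm by the $g$-function comes from a single pointwise differential inequality. No good-$\lambda$ inequality, atomic decomposition or real-variable Hardy space theory is used.
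\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the upper half-plane, the $H^1$ norm of a holomorphic function is comparable to the $L^1$ norms of its non-tangential maximal function, its area function and its $g$-function (cf. \cite{Cal,FS}). Results of this kind are harder on domains with corners, where several independent scales are present. The bidisc was treated by Malliavin and Malliavin \cite{MM} and by Gundy and Stein \cite{GuS}, and products of two half-spaces by Sato \cite{Sato}. On tube domains over polyhedral cones, whose Cauchy-Szeg\H o kernels were analyzed by Nagel, Ricci and Stein \cite{NRS}, the number of scales may even exceed the dimension. The characterizations of $H^1$ on these domains are due to Fu, Grafakos, Wang and Wu \cite{FGWW}. The purpose of this paper is to prove their theorem by elementary means.

We keep the notation of \cite{FGWW}. Let $e_1,\dots,e_m$ be unit vectors spanning $\R^n$, let $\R_+=(0,\infty)$, and put $\pi(\zeta):=\zeta_1e_1+\cdots+\zeta_me_m$ for $\zeta\in\C^m$. The {\it polyhedral cone} generated by these vectors and its {\it tube domain} are
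\[
 \Omega:=\pi\big((\R_+)^m\big),\qquad T_\Omega:=\R^n+\ii\Omega .
\]
A holomorphic function $F$ on $T_\Omega$ belongs to $H^1(T_\Omega)$ if
\begin{equation}\label{eq:H1}
 \|F\|_{H^1}:=\sup_{y\in\Omega}\int_{\R^n}|F(x+\ii y)|\,dx<\infty .
\end{equation}
For $\bt\in(\R_+)^m$ let $Q_\bt:=\prod_j(-t_j,t_j)$ and $\bt\,d\bt:=t_1\cdots t_m\,dt_1\cdots dt_m$. The {\it twisted rectangles} and the {\it non-tangential regions} are
\[
 R(x,\bt):=x+\pi(Q_\bt),\qquad
 \Gamma_\beta(x):=\{(x',\bt)\in\R^n\times(\R_+)^m;\ x'\in R(x,\beta\bt)\}.
\]
Let $X_j$ be the derivative in the direction $e_j$ and let $\nabla_j:=(X_j,\partial_{t_j})$. The {\it maximal function}, the {\it area function} and the {\it $g$-function} of $F$ are
\begin{align*}
 \NN^\beta(F)(x)&:=\sup_{(x',\bt)\in\Gamma_\beta(x)}|F(x'+\ii\pi(\bt))|,\\
 \SF(F)(x)&:=\bigg(\int_{\Gamma_1(x)}\big|\nabla_1\cdots\nabla_m[F(x'+\ii\pi(\bt))]\big|^2\,\frac{\bt\,d\bt\,dx'}{|R(x,\bt)|}\bigg)^{1/2},\\
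 \GF(F)(x)&:=\bigg(\int_{(\R_+)^m}\big|\nabla_1\cdots\nabla_m[F(x+\ii\pi(\bt))]\big|^2\,\bt\,d\bt\bigg)^{1/2}.
\end{align*}
Since square functions do not detect constants, one also needs the condition
\begin{equation}\label{eq:vanish}
 \lim_{\substack{|y|\to\infty\\ y\in y_0+\Omega}}F(x+\ii y)=0\qquad\text{for all }x\in\R^n,\ y_0\in\Omega .
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{FGWW}}]\label{thm:main}
Let $F$ be holomorphic on $T_\Omega$. Each of the following statements implies the other three:
\begin{enumerate}
\item $F\in H^1(T_\Omega)$;
\item $\NN^\beta(F)\in L^1(\R^n)$ for every $\beta>0$;
\item $F$ satisfies \eqref{eq:vanish} and $\SF(F)\in L^1(\R^n)$;
\item $F$ satisfies \eqref{eq:vanish} and $\GF(F)\in L^1(\R^n)$.
\end{enumerate}
When they hold,
\[
 \|F\|_{H^1}\approx\|\NN^\beta(F)\|_{L^1}\approx\|\SF(F)\|_{L^1}\approx\|\GF(F)\|_{L^1},
\]
with constants depending only on $m$ and $\beta$.
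\end{thm}

\begin{rem}
In \cite{FGWW} any $n$ of the vectors $e_j$ are assumed linearly independent. This assumption is not needed here. The proof also shows that one value of $\beta$ suffices in \textup{(2)}, and that the limit \eqref{eq:vanish} is uniform in $x$ when $F\in H^1(T_\Omega)$.
\end{rem}

The proof in \cite{FGWW} has two long parts. The implication $(2)\Rightarrow(3)$ rests on an $m$-parameter good-$\lambda$ inequality for iterated Poisson integrals. The implication $(4)\Rightarrow(1)$ rests on a discrete Calder\'on reproducing formula, a Plancherel-P\'olya inequality and an atomic decomposition, all for Hilbert space valued functions. Calzi \cite{Calzi} extended the theorem to $0<p\le1$ and to real-variable Hardy spaces. He also shortened the second part, by quoting the Hilbert space valued form of the theory of Fefferman and Stein \cite{FS}. For the first part he still relies on the good-$\lambda$ inequality.

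We replace both parts by direct computations. These use holomorphy throughout, so they do not recover the real-variable results of \cite{FGWW,Calzi}. The square function of $F$ along one generator $e_j$ is the norm $|h|$ of a Hilbert space valued holomorphic function $h$ on the same tube. It is therefore enough to compare $\|h\|_{H^1}$ with $\|F\|_{H^1}$ for Hilbert space valued $F$, and then to iterate. The bound $\|h\|_{H^1}\lesssim\|F\|_{H^1}$ follows from Green's formula for $|F|$ and the Cauchy-Schwarz inequality. The converse follows from Green's formula and the pointwise inequality
\begin{equation}\label{eq:key-intro}
 \triangle\big(|F|^2+|h|^2\big)^{1/2}\le 4\,\partial_t^2|h|+6\,\triangle|h|,
\end{equation}
where $h$ corresponds to the $g$-function and $\triangle=\partial_s^2+\partial_t^2$ acts on the half-planes $z+(s+\ii t)e_j$, $t>0$. Although $\Gamma_1(x)$ is not a product, $\SF(F)$ is dominated pointwise by a square function of product form, so the iteration applies to it as well.

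Most of the ingredients have earlier sources. The bound for $\|h\|_{H^1}$ is the classical argument based on the Hardy-Stein identity \cite{PS}, as used by Calder\'on \cite{Cal} (cf. also \cite[Chapter IV]{St}, and \cite{Pav} for the disc). Viewing a $g$-function as the norm of a Hilbert space valued function is a device of \cite{FS}. Iteration of Hilbert space valued inequalities appears in \cite{Sato}, and is used for $(4)\Rightarrow(1)$ in \cite{FGWW,Calzi}. From \cite{FGWW} we take the subharmonicity argument for $(1)\Rightarrow(2)$, the comparison of averages over $R(0,\bt)$ and $Q_\bt$, the mean value argument for $(3)\Rightarrow(4)$, and the approximation by differences in $(4)\Rightarrow(1)$. All of these are proved below. What we add is the use of the iteration in place of the good-$\lambda$ inequality, and the inequality \eqref{eq:key-intro}, which we have not found in the literature. Its proof divides by a truncated square function, an idea familiar from proofs of $H^1$-$BMO$ duality (cf. \cite{Garsia,Mei}).

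Section 2 contains the Laplacian of a norm and Green's formula. Section 3 treats the maximal function and twisted rectangles, and Section 4 the square functions. Theorem \ref{thm:main} is deduced in Section 5. Constants implicit in $\lesssim$ depend only on $m$ and $\beta$ (note that $n\le m$).

\section{Preliminaries}

\subsection{Hilbert space valued functions and partial Laplacians}
Let $\HH$ be a separable complex Hilbert space with norm $|\cdot|$. For holomorphic $F:T_\Omega\to\HH$ we define $\|F\|_{H^1}$, the space $H^1(T_\Omega;\HH)$ and $\NN^\beta(F)$ as in the scalar case. The cone $\Omega$ is open, and $\Omega+\pi(\bt)\subset\Omega$ for $\bt\in[0,\infty)^m$.

Given $j$, $y\in\Omega$ and $\eps>0$, we consider the regularized norm
\begin{equation}\label{eq:bracket}
 [F](x,t):=\big(|F(x+\ii y+\ii te_j)|^2+\eps^2\big)^{1/2},\qquad (x,t)\in\R^n\times[0,\infty).
\end{equation}
It is smooth up to $t=0$, and $0\le[F]-\eps\le|F|$. In formulas involving $[F]$, holomorphic functions are evaluated at $x+\ii y+\ii te_j$. Put $\triangle_j:=X_j^2+\partial_t^2$.

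\begin{lem}\label{lem:laplace}
For holomorphic $F:T_\Omega\to\HH$ we have
\[
 |\partial_t[F]|\le|X_jF|,\qquad \frac{|X_jF|^2}{[F]}\le\triangle_j[F]\le\frac{2|X_jF|^2}{[F]} .
\]
\end{lem}

\begin{proof}
Let $u=[F]$. Since $\partial_tF=\ii X_jF$, we have $uX_ju=\operatorname{Re}\langle X_jF,F\rangle$ and $u\,\partial_tu=-\operatorname{Im}\langle X_jF,F\rangle$. Hence $(X_ju)^2+(\partial_tu)^2\le|X_jF|^2$. Also $\triangle_j(u^2)=4|X_jF|^2$ because $\triangle_jF=0$. This means that
\begin{equation}\label{eq:u-laplace}
 u\,\triangle_ju=2|X_jF|^2-(X_ju)^2-(\partial_tu)^2,
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Green's formula}
The following form requires no bounds on derivatives.

\begin{lem}\label{lem:green}
Let $U,V\in C^2(\R^n\times[0,\infty))$ be real valued. Suppose that $|U(x,t)|+|V(x,t)|\le\Phi(x)$ for some $\Phi\in L^1(\R^n)$, and that $U(x,t)\to0$ as $t\to\infty$ for each $x$. If $E:=\partial_t^2U+X_j^2V\ge0$, then
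\[
 \int_{\R^n}\int_0^\infty E(x,t)\,t\,dt\,dx=\int_{\R^n}U(x,0)\,dx .
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi(x)=\chi(|x|/\rho)$ and $\eta(t)=t\chi(t/T)$. Since $\eta(0)=0$ and $\eta'(0)=1$, integration by parts gives
\[
 \iint E\,\psi\eta\,dt\,dx=\int U(x,0)\psi\,dx+\iint U\psi\,\eta''\,dt\,dx+\iint V\,(X_j^2\psi)\,\eta\,dt\,dx .
\]
Let $\rho\to\infty$ and then $T\to\infty$, using monotone convergence on the left. For fixed $T$ the last term is $O(\rho^{-2})$. The function $\eta''$ is $O(1/T)$ and supported in $[T,2T]$. So the middle term is at most a constant times $\sup_{t\ge T}\|U(\cdot,t)\|_{L^1}$, which tends to $0$ by dominated convergence.
\end{proof}

\section{The maximal function and twisted rectangles}

\subsection{The maximal function and a growth estimate}
Let
\[
 M_j\phi(x):=\sup_{r>0}\frac1{2r}\int_{-r}^r|\phi(x+se_j)|\,ds .
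\]
By the Hardy-Littlewood theorem on $\R$ and Fubini's theorem, $M_j$ is bounded on $L^2(\R^n)$. We also use two textbook facts about the upper half-plane. First, by the maximum principle, a bounded subharmonic function that is continuous up to the real axis is at most the Poisson integral of its boundary values. Second, on the cone $\{s+\ii t;\ |s|<\beta t\}$ the Poisson integral of a function is at most $C_\beta$ times its Hardy-Littlewood maximal function at $0$ (cf. \cite[Chapter VII, \S1]{St}).

\begin{prop}\label{prop:max}
Let $F\in H^1(T_\Omega;\HH)$. Then $\|\NN^\beta(F)\|_{L^1}\lesssim\|F\|_{H^1}$ for every $\beta>0$. Moreover, for each $y_0\in\Omega$ there is a constant $C=C(F,y_0)$ such that
\begin{equation}\label{eq:decay}
 |F(x+\ii y_0+\ii\pi(\bt))|\le\frac{C}{1+|\bt|},\qquad x\in\R^n,\quad \bt\in[0,\infty)^m .
\end{equation}
\end{prop}

\begin{proof}
Let $z\in T_\Omega$, and suppose that $\Omega$ contains the ball of radius $r$ about $\operatorname{Im}z$. For $\operatorname{Im}\zeta\ge0$, the ball of radius $r$ about $z+\zeta e_j$ lies in $T_\Omega$. The mean value property on this ball gives $|F(z+\zeta e_j)|\lesssim r^{-n}\|F\|_{H^1}$. So the two facts above apply to $\zeta\mapsto|\langle F(z+\zeta e_j),\xi\rangle|^{1/2}$ for each unit vector $\xi\in\HH$. Taking the supremum over $\xi$, we get
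\[
 |F(z+\zeta e_j)|^{1/2}\le C_\beta\,M_j\big(|F(z+\cdot)|^{1/2}\big)(0),\qquad|\operatorname{Re}\zeta|<\beta\operatorname{Im}\zeta .
\]
Apply this for $j=1,\dots,m$ in turn. For $y\in\Omega$ and $\bs\in Q_{\beta\bt}$ we obtain
\[
 |F(x+\ii y+\pi(\bs+\ii\bt))|^{1/2}\le C_\beta^m\,M_1\cdots M_m\big(|F(\cdot+\ii y)|^{1/2}\big)(x).
\]
Squaring and integrating gives $\|\NN^\beta(F(\cdot+\ii y))\|_{L^1}\lesssim\|F\|_{H^1}$. Let $y\to0$ along a sequence. Then $\NN^\beta(F)\le\liminf\NN^\beta(F(\cdot+\ii y))$ by continuity, and Fatou's lemma proves the first assertion.

Now write $y_0=\pi(\ba)$ with $\ba\in(\R_+)^m$. We have $|F(x+\ii\pi(\ba+\bt))|\le\NN^1(F)(x')$ for every $x'\in R(x,\ba+\bt)$. Hence
\[
 |F(x+\ii\pi(\ba+\bt))|\le\frac{\|\NN^1(F)\|_{L^1}}{|R(0,\ba+\bt)|}.
\]
The open set $R(0,\ba)$ contains a ball $B$, and $R(0,\ba+\bt)$ contains $B+[-t_j,t_j]e_j$ for each $j$. So its measure is at least $c(1+|\bt|)$ with $c>0$ independent of $\bt$. This proves \eqref{eq:decay}.
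\end{proof}

\begin{cor}\label{cor:size}
If $F\in H^1(T_\Omega;\HH)$, then $0\le[F](x,t)-\eps\le\NN^1(F)(x)\in L^1(\R^n)$, and $[F](x,t)-\eps\to0$ as $t\to\infty$. Thus linear combinations of such functions $[F]-\eps$ satisfy the size conditions of Lemma \ref{lem:green}.
\end{cor}

\subsection{Averages over twisted rectangles}

\begin{lem}\label{lem:average}
Let $Q=Q_\bt$ and $R=\pi(Q)$. For Borel functions $\phi\ge0$ on $\R^n$,
\[
 \frac1{|Q|}\int_Q\phi(\pi(\bs))\,d\bs\lesssim\frac1{|R|}\int_R\phi(x)\,dx\lesssim\frac1{|3Q|}\int_{3Q}\phi(\pi(\bs))\,d\bs .
\]
\end{lem}

\begin{proof}
We may assume that $\phi$ vanishes outside $R$. If $x=\pi(\ba)$ with $\ba\in Q$, then $Q\subset\ba+2Q$, so $\int_Q\phi\circ\pi\le\int_{2Q}\phi(x+\pi(\bs))\,d\bs$. Integrating over $x\in R$ gives $|R|\int_Q\phi\circ\pi\le|2Q|\int_R\phi$, which is the first inequality.

If $\bs\in Q$, then $R\subset\pi(\bs)+2R$. Therefore
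\[
 |Q|\int_R\phi\le\int_{2R}\int_Q\phi(x+\pi(\bs))\,d\bs\,dx\le|2R|\int_{3Q}\phi\circ\pi,
\]
because each $x\in2R$ equals $\pi(\ba)$ for some $\ba\in2Q$, and $\ba+Q\subset3Q$.
\end{proof}

\section{The $g$-function and the area function}

\subsection{Square functions along one generator}
Let $\mu$ be a probability measure on $[-3,3]$. We only need two cases: the point mass $\delta$ at $0$, for the $g$-function, and normalized Lebesgue measure $\lambda$, for the area function. Let
\[
 \HH_\mu:=L^2\big([-3,3]\times\R_+,\ d\mu(\sigma)\,\tau\,d\tau;\ \HH\big).
\]
For holomorphic $F:T_\Omega\to\HH$ and $z\in T_\Omega$, let $L_j^\mu F(z)$ be the function
\[
 (\sigma,\tau)\longmapsto X_jF\big(z+(\sigma+\ii)\tau e_j\big).
\]

\begin{prop}\label{prop:upper}
If $F\in H^1(T_\Omega;\HH)$, then $L_j^\mu F\in H^1(T_\Omega;\HH_\mu)$ and $\|L_j^\mu F\|_{H^1}\lesssim\|F\|_{H^1}$.
\end{prop}

\begin{proof}
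We first check holomorphy. Fix $y_0\in\Omega$. By \eqref{eq:decay} and Cauchy's estimate on a disc of radius $\tau/2$ in the direction $e_j$, we have $|L_j^\mu F(z)(\sigma,\tau)|\le C\tau^{-2}$ uniformly for $z\in\R^n+\ii(y_0+\Omega)$. On this open set, $L_j^\mu F$ is therefore the uniform limit in $\HH_\mu$ of its truncations to $\tau\le T$. The truncations are holomorphic, since $L_j^\mu F(z)(\sigma,\tau)$ is holomorphic in $z$ and continuous on $T_\Omega\times[-3,3]\times[0,T]$. As these open sets cover $T_\Omega$, the function $L_j^\mu F$ is holomorphic.

Fix $y\in\Omega$. By Lemma \ref{lem:laplace}, and Lemma \ref{lem:green} with $U=V=[F]-\eps$,
\[
 \iint\frac{|X_jF|^2}{[F]}\,t\,dt\,dx\le\iint\triangle_j[F]\,t\,dt\,dx=\int\big([F](x,0)-\eps\big)\,dx\le\|F\|_{H^1}.
\]
As $\eps\downarrow0$, the quotient $|X_jF|^2/[F]$ increases to a function $q(x,t)\in[0,\infty]$, and $|X_jF|^2=|F|\,q$ wherever $q$ is finite. Put
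\[
 A(x):=\iint q(x+\sigma\tau e_j,\tau)\,d\mu(\sigma)\,\tau\,d\tau .
\]
By translation invariance and monotone convergence, $\|A\|_{L^1}=\iint q\,t\,dt\,dx\le\|F\|_{H^1}$. For $|\sigma|\le3$ we have $|F(x+\ii y+(\sigma+\ii)\tau e_j)|\le\NN^3(F)(x)$. Hence
\[
 |L_j^\mu F(x+\ii y)|^2\le\NN^3(F)(x)\,A(x)\qquad\text{for almost every }x .
\]
The Cauchy-Schwarz inequality and Proposition \ref{prop:max} now give
\[
 \int|L_j^\mu F(x+\ii y)|\,dx\le\|\NN^3(F)\|_{L^1}^{1/2}\|A\|_{L^1}^{1/2}\lesssim\|F\|_{H^1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $F\in H^1(T_\Omega;\HH)$, then $\|F\|_{H^1}\le10\,\|L_j^\delta F\|_{H^1}$.
\end{prop}

\begin{proof}
Let $h=L_j^\delta F$. By Proposition \ref{prop:upper}, both $h$ and the pair $(F,h)$, with values in $\HH\oplus\HH_\delta$, belong to $H^1$. Fix $y\in\Omega$ and $\eps>0$, and in the notation \eqref{eq:bracket} put
\[
 w:=[h],\qquad v:=[(F,h)]=\big(|F|^2+w^2\big)^{1/2}\ge w .
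\]
By the definition of $h$,
\[
 w(x,t)^2=\eps^2+\int_t^\infty|X_jF(x+\ii y+\ii\tau e_j)|^2\,(\tau-t)\,d\tau .
\]
Differentiating twice in $t$ and using Lemma \ref{lem:laplace}, we get
\[
 |X_jF|^2=\partial_t^2(w^2)=2w\,\partial_t^2w+2(\partial_tw)^2\le2w\,\partial_t^2w+2|X_jh|^2 .
\]
Now use the upper bound of Lemma \ref{lem:laplace} for $(F,h)$, together with $v\ge w$, and then its lower bound for $h$:
\begin{equation}\label{eq:key}
 \triangle_jv\le\frac{2|X_jF|^2+2|X_jh|^2}{w}\le4\,\partial_t^2w+\frac{6|X_jh|^2}{w}\le4\,\partial_t^2w+6\,\triangle_jw .
\end{equation}
This says that $\partial_t^2U+X_j^2V\ge0$ for
\[
 U:=10(w-\eps)-(v-\eps),\qquad V:=6(w-\eps)-(v-\eps).
\]
By Corollary \ref{cor:size} and Lemma \ref{lem:green}, $\int U(x,0)\,dx\ge0$. That is,
\[
 \int\big(v(x,0)-\eps\big)\,dx\le10\int\big(w(x,0)-\eps\big)\,dx\le10\,\|h\|_{H^1}.
\]
The integrand on the left is non-negative and at least $|F(x+\ii y)|-\eps$. Letting $\eps\to0$ and using Fatou's lemma, we obtain $\int|F(x+\ii y)|\,dx\le10\,\|h\|_{H^1}$.
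\end{proof}

\subsection{Iteration over the generators}
From now on $F$ is scalar valued and holomorphic on $T_\Omega$. Let $D:=X_1\cdots X_m$. For $z\in T_\Omega$ or $z\in\R^n$, define
\[
 g_\mu(F)(z):=\bigg(\int_{(\R_+)^m}\int_{[-3,3]^m}\Big|DF\Big(z+\sum_{j=1}^m(\sigma_j+\ii)t_je_j\Big)\Big|^2\,d\mu(\sigma_1)\cdots d\mu(\sigma_m)\,\bt\,d\bt\bigg)^{1/2}.
\]
Since $\partial_{t_j}$ acts on $F(x+\ii\pi(\bt))$ as $\ii X_j$, we have
\begin{equation}\label{eq:gradient}
 \big|\nabla_1\cdots\nabla_m[F(x+\ii\pi(\bt))]\big|^2=2^m|DF(x+\ii\pi(\bt))|^2 .
\end{equation}
In particular $\GF(F)=2^{m/2}g_\delta(F)$ on $\R^n$. Writing $y=\pi(\ba)$ and substituting $\bt+\ba\mapsto\bt$, we also see that
\begin{equation}\label{eq:monotone}
 g_\delta(F)(x+\ii y)\le g_\delta(F)(x),\qquad x\in\R^n,\quad y\in\Omega,
\end{equation}
because the weight $t_1\cdots t_m$ increases in each variable.

\begin{cor}\label{cor:iterate}
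If $F\in H^1(T_\Omega)$, then
\[
 \|g_\mu(F)\|_{L^1(\R^n)}\lesssim\|F\|_{H^1}\qquad\text{and}\qquad\|F\|_{H^1}\le10^m\|g_\delta(F)\|_{L^1(\R^n)} .
\]
\end{cor}

\begin{proof}
Let $H_\mu:=L_m^\mu\cdots L_1^\mu F$, where each operator acts on functions with values in the Hilbert space produced by the previous one. Derivatives of these $L^2$-valued functions can be computed pointwise, since the difference quotients converge both in norm and pointwise. So Fubini's theorem gives $|H_\mu(z)|=g_\mu(F)(z)$ for $z\in T_\Omega$. Applying Propositions \ref{prop:upper} and \ref{prop:lower} $m$ times each, we get
\[
 \|H_\mu\|_{H^1}\lesssim\|F\|_{H^1},\qquad\|F\|_{H^1}\le10^m\|H_\delta\|_{H^1}.
\]
Along a sequence $y\to0$ in $\Omega$, Fatou's lemma gives $g_\mu(F)(x)\le\liminf g_\mu(F)(x+\ii y)$, and hence $\|g_\mu(F)\|_{L^1(\R^n)}\le\|H_\mu\|_{H^1}$. On the other hand, $\|H_\delta\|_{H^1}\le\|g_\delta(F)\|_{L^1(\R^n)}$ by \eqref{eq:monotone}.
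\end{proof}

\subsection{Pointwise comparison with the area function}

\begin{prop}\label{prop:pointwise}
For $x\in\R^n$ we have $\GF(F)(x)\lesssim\SF(F)(x)\lesssim g_\lambda(F)(x)$.
\end{prop}

\begin{proof}
For each $\bt$, apply Lemma \ref{lem:average} to $\phi(x')=|DF(x+x'+\ii\pi(\bt))|^2$, and integrate against $\bt\,d\bt$. By \eqref{eq:gradient},
\begin{equation}\label{eq:sandwich}
 \int_{(\R_+)^m}\int_{Q_\bt}|DF(x+\pi(\bs+\ii\bt))|^2\,d\bs\,d\bt\lesssim\SF(F)(x)^2\lesssim g_\lambda(F)(x)^2,
\end{equation}
where on the right we substituted $s_j=\sigma_jt_j$.

For $\br\in(\R_+)^m$, let $P_\br$ be the polydisc of points $\bs+\ii\bt$ with $|s_j+\ii t_j-\ii r_j|<r_j/2$ for all $j$. The mean value property gives
\[
 |DF(x+\ii\pi(\br))|^2\lesssim\frac1{r_1^2\cdots r_m^2}\int_{P_\br}|DF(x+\pi(\bs+\ii\bt))|^2\,d\bs\,d\bt .
\]
Integrate this against $\br\,d\br$. If $\bs+\ii\bt\in P_\br$, then $\bs\in Q_\bt$ and $2t_j/3<r_j<2t_j$. Over this range $\int dr_j/r_j=\log3$. So $\GF(F)(x)^2$ is at most a constant times the left side of \eqref{eq:sandwich}.
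\end{proof}

\section{Proof of the equivalence}

We now prove Theorem \ref{thm:main}. The estimates obtained along the way give the equivalence of the four norms.

\medskip
\noindent{\bf (1) is equivalent to (2).}
Proposition \ref{prop:max} gives $\|\NN^\beta(F)\|_{L^1}\lesssim\|F\|_{H^1}$. Conversely, $|F(x+\ii y)|\le\NN^\beta(F)(x)$ for all $y\in\Omega$, so $\|F\|_{H^1}\le\|\NN^\beta(F)\|_{L^1}$.

\medskip
\noindent{\bf (1) implies (3).}
If $y=y_0+\pi(\bt)$ and $|y|\to\infty$, then $|\bt|\to\infty$. So \eqref{eq:vanish} follows from \eqref{eq:decay}, uniformly in $x$. By Proposition \ref{prop:pointwise} and Corollary \ref{cor:iterate},
\[
 \|\SF(F)\|_{L^1}\lesssim\|g_\lambda(F)\|_{L^1}\lesssim\|F\|_{H^1}.
\]

\medskip
\noindent{\bf (3) implies (4).}
Proposition \ref{prop:pointwise} gives $\|\GF(F)\|_{L^1}\lesssim\|\SF(F)\|_{L^1}$.

\medskip
\noindent{\bf (4) implies (1).}
Corollary \ref{cor:iterate} gives the required estimate for functions already known to lie in $H^1$, so we approximate $F$ by such functions. Let $0<\eps<K_j$ for $j=1,\dots,m$, and let $B=\prod_j[\eps,K_j]$. For a vertex $\ba$ of $B$, let $k(\ba)$ be the number of indices $j$ with $a_j=K_j$. Define
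\[
 F_B(z):=\sum_{\ba}(-1)^{k(\ba)}F(z+\ii\pi(\ba))=(-\ii)^m\int_BDF(z+\ii\pi(\bt))\,d\bt,
\]
where the sum runs over the $2^m$ vertices. By the integral form, the Cauchy-Schwarz inequality and \eqref{eq:monotone},
\[
 |F_B(x+\ii y)|\le\prod_{j=1}^m\Big(\log\frac{K_j}\eps\Big)^{1/2}\,g_\delta(F)(x).
\]
Thus $F_B\in H^1(T_\Omega)$. By the sum form and \eqref{eq:monotone}, $g_\delta(F_B)\le2^mg_\delta(F)$ on $\R^n$. Corollary \ref{cor:iterate} therefore gives
\[
 \int_{\R^n}|F_B(x+\ii y)|\,dx\le20^m\|g_\delta(F)\|_{L^1},\qquad y\in\Omega .
\]
Let $K_1\to\infty$, then $K_2\to\infty$, and so on, and finally let $\eps\to0$. By \eqref{eq:vanish} with $y_0=y$, the terms with $a_j=K_j$ tend to $0$ at the $j$-th step. The one remaining term tends to $F(x+\ii y)$. Using Fatou's lemma at each step, we conclude that
\[
 \|F\|_{H^1}\le20^m\|g_\delta(F)\|_{L^1}\lesssim\|\GF(F)\|_{L^1}.
\]
Theorem \ref{thm:main} is proved. \qed

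\begin{rem}
The same proof gives the theorem with $H^p$ and $L^p$ in place of $H^1$ and $L^1$ for $0<p\le2$, with constants depending also on $p$. This includes the range $0<p\le1$ obtained in \cite{Calzi}. The changes are as follows.

In Proposition \ref{prop:max}, use the sub-mean value property of $|F|^p$, and replace $|F|^{1/2}$ by $|F|^{p/2}$. Then \eqref{eq:decay} holds for $|F|^p$. The bound $\tau^{-2}$ in Proposition \ref{prop:upper} becomes $\tau^{-1-1/p}$, which still suffices. For $u=[F]$, the identity \eqref{eq:u-laplace} gives
\[
 p^2u^{p-2}|X_jF|^2\le\triangle_j(u^p)\le2p\,u^{p-2}|X_jF|^2,
\]
and Lemma \ref{lem:green} is applied to $u^p-\eps^p\le|F|^p$. In Proposition \ref{prop:upper}, take $q=\lim u^{p-2}|X_jF|^2$. Then $|L_j^\mu F|^2\le\NN^3(F)^{2-p}A$, and H\"older's inequality concludes. In Proposition \ref{prop:lower}, we have
\[
 p\,w^{p-2}|X_jF|^2=2\,\partial_t^2(w^p)+2p(2-p)\,w^{p-2}(\partial_tw)^2,
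\]
so \eqref{eq:key} becomes $\triangle_j(v^p)\le4\,\partial_t^2(w^p)+(10/p-4)\,\triangle_j(w^p)$. This yields $\|F\|_{H^p}^p\le(10/p)\|L_j^\delta F\|_{H^p}^p$. The remaining steps are unchanged.
\end{rem}

\end{document}
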